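\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\\}
\begin{document}
\title{Isospectral spherical MHD $\alpha^2$-dynamos:\\ Fourier sign flips and an existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that isospectral spherical $\alpha^2$-dynamos exist. For every fixed mode number $l\ge1$ there are different positive profiles $\alpha(r)$ which excite a growing field and whose dynamo operators have exactly the same eigenvalues, with multiplicities. This holds for vacuum, perfectly conducting, pseudo-vacuum and idealized boundary conditions, and it answers a question of G\"unther and Stefani. For perfectly conducting and pseudo-vacuum boundaries the phenomenon is generic: each profile in an open dense subset of $H^1(0,1)$ has a continuum of isospectral partners arbitrarily close to it in the uniform norm. For idealized boundaries the same is true of a uniformly dense set of profiles. The proof rests on the fact that reversing the sign of one high Fourier coefficient of $\alpha$ is an asymptotic symmetry of a Fredholm spectral map.
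\end{abstract}

\section{Introduction}

In the simplest mean-field model of a planetary or stellar dynamo, the magnetic field in the unit ball obeys $\partial_t\mathbf B=\nabla\times(\alpha\mathbf B)+\Delta\mathbf B$, where the profile $\alpha(r)$ describes helical turbulence \cite{KR}. The profile is hidden from an outside observer, and one would like to infer it from the growth rates and frequencies of the field. Stefani and Gerbeth \cite{SG} found numerically that very different profiles can have almost the same leading eigenvalues. G\"unther and Stefani \cite{GS} then asked whether two dynamo operators $\hat H_l[\alpha]$ can be exactly isospectral.

For Schr\"odinger operators, isospectral potentials are produced by Darboux transformations, and the isospectral sets are well understood \cite{PT,GR}. The no-go theorem of \cite{GS} says that the corresponding first-order intertwining Ansatz fails for the dynamo. Later work has provided perturbation theory near constant profiles \cite{KG}, a diagonalizable model on the half-line \cite{GSS} and eigenvalue enclosures \cite{GLT}. To our knowledge, the existence question has remained open. In the present paper we answer it without using intertwining operators.

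Fix $l\ge1$ and put $L=l(l+1)$, $V=L/r^2$. A field of degree $l$ with time dependence $e^{\lambda\cdot{\rm time}}$ has a poloidal scalar $p/r$ and a toroidal scalar $t/r$ which satisfy
\begin{equation}\label{sys}
p'=v,\quad v'=(V+\lambda)p-\alpha t,\quad t'=w+\alpha v,\quad w'=(V+\lambda)t-\alpha Vp .
\end{equation}
This is the eigenvalue equation of $\hat H_l[\alpha]$, written so that $\alpha$ is not differentiated. The function $w$ represents a tangential component of the electric field. Solutions have to be regular at $r=0$, and at $r=1$ we impose one of the conditions
$$
\begin{array}{lll}
\text{(vac)}& v+lp=t=0 &\text{(surrounding vacuum)},\\
\text{(pc)}& p=w=0 &\text{(perfect conductor)},\\
\text{(pv)}& v=t=0 &\text{(pseudo-vacuum)},\\
\text{(id)}& p=t=0 &\text{(the idealized condition of \cite{GS})}.
\end{array}
$$
For given $l$ and boundary condition, two real profiles are called \emph{isospectral} if they have the same eigenvalues with the same algebraic multiplicities. Trivially, $\alpha$ and $-\alpha$ are isospectral. We write
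$$
\theta(r)=\int_0^r\alpha,\qquad\Theta=\theta(1),\qquad\Lambda=L+\frac14\int_0^1\alpha^2 .
$$

We prove that for (pc) and (pv) a generic profile has a continuum of isospectral partners arbitrarily close to it, and that for (id) a uniformly dense set of profiles does. For (vac) we find isospectral pairs arbitrarily close to every profile with $\Theta\in\pi\ZZ$, hence close to every positive shape at suitable amplitudes. The precise theorem is stated at the end of section \ref{s5}.

The mechanism is that, to leading order, the spectrum sees only the \emph{squares} of the high Fourier coefficients of $\alpha$. The closest earlier observation is due to Kirillov and G\"unther \cite{KG}. In the formal sector $l=0$ they found that the first-order splitting of a double eigenvalue depends on the square of a cosine coefficient of the perturbation. For $l\ge1$ a sign flip is only an approximate symmetry, and our task is to correct it to an exact one. We borrow the viewpoint of analytic spectral maps from \cite{PT}, and the transformation operators for products of Bessel functions from \cite{GR,RS,Se}.

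In section \ref{s2} we introduce the characteristic function and separate the two helicities of the field. Section \ref{s3} contains the high-frequency expansions. They are used in section \ref{s4} to construct a spectral map of Fredholm index zero together with its asymptotic symmetries. The existence theorem follows in section \ref{s5}, and section \ref{s6} lists what remains open.

\section{Characteristic function and helicity variables}\label{s2}

We allow complex profiles in order to use Cauchy estimates. All estimates are uniform for $\alpha$ in bounded subsets of the space under consideration.

\runin{\ref{s2}.1 Regular solutions}
Let $\alpha$ belong to the H\"older space $C^{1/4}[0,1]$, into which $H^1=H^1(0,1)$ is compactly embedded. The vector $z=r^{-l-1}(p,rv,t-\alpha(0)p,rw)$ satisfies $z'=(\mathsf A_0/r+\mathsf A_1)z$. Here $\mathsf A_0$ consists of two blocks $\left(\begin{smallmatrix}-l-1&1\\L&-l\end{smallmatrix}\right)$ with eigenvalues $0$ and $-2l-1$, while $\mathsf A_1$ is polynomial in $(\alpha,\lambda)$ and $\mathsf A_1=O(r^{-3/4}+|\lambda|r)$. The \emph{regular solutions} are those of the Volterra equation
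$$
z(r)=z(0)+\int_0^r(r/\rho)^{\mathsf A_0}\mathsf A_1z\,d\rho,\qquad z(0)\in\ker\mathsf A_0 .
$$
They are entire in $(\alpha,\lambda)$. All other solutions grow like $r^{-2l-1}$ and have infinite magnetic energy.

We fix the two regular solutions for which $(2l+1)!!\,r^{-l-1}(p,t)$ tends to $(1,0)$ and $(0,1)$, and write $[f,g]=f^{(1)}g^{(2)}-f^{(2)}g^{(1)}$ for their minors. By \eqref{sys}, $[p,w]-[v,t]$ is constant, and it vanishes at $r=0$. The determinant of the boundary conditions is therefore
\begin{equation}\label{Delta}
\Delta(\lambda)=[v,t](1)+\beta[p,t](1)
\end{equation}
with $\beta=l$ for (vac) and $\beta=0$ for both (pc) and (pv). The coincidence of the last two is an instance of the duality in \cite{FP}. For (id) we have $\Delta=[p,t](1)$.

The Jordan chains at an eigenvalue are the Taylor jets in $\lambda$ of families of regular solutions which satisfy the boundary condition to the corresponding order. They are thus in one-to-one correspondence with the Jordan chains of the $2\times2$ boundary matrix. Consequently the algebraic multiplicity is the order of the zero of $\Delta$ \cite{GoS}, and \emph{profiles with the same $\Delta$ are isospectral}.

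Put $\lambda=-k^2$, $\mathbf a=(kp,t)$ and $\mathbf c=(w/k,v)$. Then \eqref{sys} reads
\begin{equation}\label{ac}
\mathbf a'=\Omega\mathbf c,\qquad\mathbf c'=(V\Omega^{-1}-\Omega)\mathbf a,\qquad\Omega=\begin{pmatrix}0&k\\k&\alpha\end{pmatrix}.
\end{equation}
For large complex $k$, the vector $z$ is bounded on $[0,1/|k|]$, and the norm of the coefficient matrix of \eqref{ac} has integral $|k|+O(1)$ over $[1/|k|,1]$. So $\Delta(-k^2)$ is of exponential type at most $2$ in $k$.

\runin{\ref{s2}.2 Separation of the helicities}
From now on $\alpha\in H^1$, and $k$ is real with $|k|$ large. Set
$$
\kappa=k\sqrt{1+\frac{\alpha^2}{4k^2}},\quad b_\pm=\kappa\pm\frac\alpha2,\quad x_\pm(r)=\int_0^rb_\pm,\quad\omega=\frac12\arctan\frac{\alpha}{2k},
$$
so that $\omega'=k\alpha'/(4\kappa^2)$. With $\phi=\pi/4+\omega$, the vectors $\mathbf n_+=(\cos\phi,\sin\phi)$ and $\mathbf n_-=(\sin\phi,-\cos\phi)$ satisfy $\Omega\mathbf n_\pm=\pm b_\pm\mathbf n_\pm$. Substitution of $\mathbf a=P_+\mathbf n_++P_-\mathbf n_-$ and $\mathbf c=Q_+\mathbf n_+-Q_-\mathbf n_-$ gives
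$$
P_\pm'=b_\pm Q_\pm\mp\omega'P_\mp,\qquad Q_\pm'=(V/b_\pm-b_\pm)P_\pm\pm\omega'Q_\mp .
$$
The identity $[p,w]=[v,t]$ becomes $[P_+,Q_+]=[P_-,Q_-]$. We introduce
$$
m=-k^{2l+1}\begin{pmatrix}[P_+,P_-]&[P_+,Q_-]\\ [Q_+,P_-]&[Q_+,Q_-]\end{pmatrix},\quad Z=-k^{2l+1}[P_+,Q_+],\quad S=m_{12}+m_{21}.
$$
These minors obey the closed system
\begin{equation}\label{five}
m'=\mathsf A_+m+m\mathsf A_-^T-2\omega'ZJ,\qquad Z'=\omega'S,
\end{equation}
where $\mathsf A_\pm=\left(\begin{smallmatrix}0&b_\pm\\V/b_\pm-b_\pm&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $\cos2\omega=k/\kappa$ and $\sin2\omega=\alpha/(2\kappa)$,
\begin{equation}\label{back}
2k^{2l+1}[v,t]=\frac k\kappa S+\frac\alpha\kappa Z,\qquad k^{2l+2}[p,t]=m_{11}.
\end{equation}

Let $u(x)=xj_l(x)$ and $y(x)=xy_l(x)$ be the Riccati--Bessel functions, with $uy'-u'y=1$. Put $\chi(x)=x-l\pi/2+L/(2x)$. For $|x|\ge1/2$ in a horizontal strip,
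\begin{equation}\label{Psi}
\Psi(x):=\begin{pmatrix}u&y\\u'&y'\end{pmatrix}=\begin{pmatrix}1+\frac L{4x^2}&0\\0&1-\frac L{4x^2}\end{pmatrix}\begin{pmatrix}\sin\chi&-\cos\chi\\ \cos\chi&\sin\chi\end{pmatrix}+O(x^{-3}).
\end{equation}
The coefficient matrix of the system solved by $\Psi(x_\pm(r))$ differs from $\mathsf A_\pm$ only in the lower left entry. The difference is
\begin{equation}\label{d}
d_\pm=\frac V{b_\pm}-\frac{Lb_\pm}{x_\pm^2}=-\frac L{x_\pm}\Big(\frac1{b_\pm}+\frac r{x_\pm}\Big)\cH b_\pm',\qquad\cH f(r):=\frac1{r^2}\int_0^r\rho f\,d\rho .
\end{equation}
The operator $\cH$ is bounded on $L^2=L^2(0,1)$ by Hardy's inequality.

We regard $d_\pm$ and $\omega'$ in \eqref{five} as perturbations. Let $\mu=\min(|k|r,1)$, and measure $(m,Z)$ by the quantities $m_{ij}/\mu^{2l+4-i-j}$ and $Z/\mu^{2l+1}$. For $\rho\le r$, the $(i,j)$ entry of
$$
U_\pm(r,\rho)=\Psi(x_\pm(r))\Psi(x_\pm(\rho))^{-1}
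$$
is $O(\mu(r)^{l+2-i}\mu(\rho)^{j-l-2})$. Hence the unperturbed propagator is bounded in the weighted norm. The perturbations have the integrated norms
\begin{equation}\label{size}
\int_0^1\mu|d_\pm|\le\frac C{|k|}\int_0^1\frac{\cH|\alpha'|}{1+|k|r}\,dr=O(|k|^{-3/2}),\qquad\int_0^1|\omega'|=O(k^{-1}).
\end{equation}
Because $b_+b_-=k^2$, our normalization implies that $(m,Z)$ differs from
$$
m^0=(u,u')^T(x_+)\,(u,u')(x_-),\qquad Z^0=0
$$
by $o(1)$ in the weighted norm as $r\to0$. So $(m,Z)$ is the sum of the Volterra series which starts with $(m^0,0)$, and its terms are controlled by \eqref{size}. Terms of odd order in $\omega'$ contribute only to $Z$, and the others only to $m$.

We need two of these terms explicitly at $r=1$. To first order, $d_\pm$ replaces $(u,u')$ by $(1+\varepsilon_\pm)(u,u')+\delta_\pm(y,y')$, where
\begin{equation}\label{de}
\delta_\pm=\int_0^1d_\pm u^2(x_\pm)\,dr,\qquad\varepsilon_\pm=-\int_0^1d_\pm(uy)(x_\pm)\,dr .
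\end{equation}
With $S^0=m^0_{12}+m^0_{21}$, the term of second order in $\omega'$ is
\begin{equation}\label{m2}
-2\iint_{\rho<r}\omega'(r)K(r)\,\omega'(\rho)S^0(\rho)\,d\rho\,dr,\qquad K(r)=U_+(1,r)JU_-(1,r)^T .
\end{equation}
Note that $K(r)S^0(\rho)=O(1)$ for $\rho\le r$.

\section{High-frequency expansions}\label{s3}

We abbreviate $\xi=2k-l\pi$, $\zeta=2kr-l\pi$ and $\chi_\pm=\chi(x_\pm(1))$. Then
\begin{equation}\label{phases}
\chi_++\chi_-=\xi+\Lambda/k+O(k^{-3}),\qquad\chi_+-\chi_-=\Theta+O(k^{-2}).
\end{equation}
A function of $(\alpha,k)$ is called \emph{negligible} if its $L^2$ norm over $|k|>k_0$ tends to zero as $k_0\to\infty$, uniformly on bounded sets of profiles. An example is any function that is $O(k^{-1}\log|k|)$.

Let $\cW$ be the class of entire functions which are linear combinations of $1,e^{2ix},e^{-2ix}$ with coefficients polynomial in $1/x$. It contains $u^2$ and $uy$. Each $W\in\cW$ splits as
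$$
W=\langle W\rangle+W^\osc+W^\flat,
$$
where $\langle W\rangle$ is a constant, $W^\osc$ is a combination of $e^{\pm2ix}$, and $W^\flat$ and its derivative are $O(1/(1+|x|))$ in horizontal strips. If $\langle W\rangle=0$, the inequalities of Plancherel and Hilbert show that
\begin{equation}\label{Wop}
f\mapsto\int_0^1f(r)W(kr)\,dr\quad\text{is bounded from $L^2$ to $L^2(\RR)$.}
\end{equation}
In particular, this integral is negligible if $f$ stays in a compact subset of $L^2$.

Let $\cF_sf=\int_0^1f\sin2kr\,dr$ and
$$
\cQ_s(f)=\iint_{\rho<r}f(r)f(\rho)\cos2k(1-r)\,\sin2k\rho\,d\rho\,dr .
$$
Replacing the sines by cosines defines $\cF_c$ and $\cQ_c$. For $j\ge1$ put $e_j=\sqrt2\cos\nu_j(1-r)$, with $\nu_j=(j-\frac12)\pi$ in the sine case and $\nu_j=j\pi$ in the cosine case. We write
$$
f_j=\int_0^1fe_j,\qquad f\odot g=\sum_{j\ge1}f_jg_je_j .
$$
Then $\|f\odot g\|\le\|f\|\|g\|$, and $g\mapsto f\odot g$ is compact for each $f$.

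With $q=2k$, the kernel of $\cQ_s$ is $q\cos q$ times the Dirichlet--Neumann Green function of $-\partial_r^2-q^2$. Therefore
$$
\cQ_s(f)=\frac12\sum_j\frac{f_j^2\,q\cos q}{\nu_j^2-q^2},\qquad\text{while}\qquad\cF_se_j=\frac{\sqrt2\,q\cos q}{\nu_j^2-q^2}.
$$
The Neumann Green function plays the same role for $\cQ_c$. We obtain
\begin{equation}\label{diag}
\cQ_s(f)=\frac{\cF_s(f\odot f)}{\sqrt8},\qquad\cQ_c(f)=\frac{\cF_c(f\odot f)}{\sqrt8}+\frac{\sin q}{2q}\Big(\int_0^1f\Big)^2 .
\end{equation}

\runin{\ref{s3}.1 The conditions (vac), (pc) and (pv)}
By \eqref{Delta} and \eqref{back}, the odd function $E=2k^{2l+1}\Delta(-k^2)$ equals
$$
E=\Big(\frac k\kappa S+\frac\alpha\kappa Z+\frac{2\beta}km_{11}\Big)\Big|_{r=1},
$$
and we may take $k>0$. We define $R$ by
\begin{equation}\label{E1}
k^2E=k^2\sin\xi+k\big[(\Lambda-\beta)\cos\xi+\beta\cos\Theta\big]+\Big[\beta\Lambda-\frac{\Lambda^2}2-\frac{\alpha(1)^2}8\Big]\sin\xi+R(k).
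\end{equation}
By \eqref{Psi} and \eqref{phases}, $m^0$ produces the explicit terms of \eqref{E1} up to $O(1/k)$. By \eqref{size}, only three further contributions matter: those linear in $\omega'$, quadratic in $\omega'$, and linear in $d_\pm$.

\emph{The term linear in $\omega'$.} Put $s=(u^2)'$. As a function of $(x_+,x_-)$, $S^0$ satisfies
$$
(\partial_{x_+}-\partial_{x_-})S^0=L(x_+^{-2}-x_-^{-2})u(x_+)u(x_-).
$$
Since $x_\pm=kr\pm\theta/2+O(r/k)$, it follows that $S^0(r)=s(kr)+O(1/k)$. The contribution to $R$ is therefore $\frac14\alpha(1)T\alpha'+O(1/k)$, where $Tf=\int_0^1f(r)s(kr)\,dr$.

\emph{The term quadratic in $\omega'$.} For $\rho\le r$, eq.~\eqref{Psi} and the boundedness of $K(r)S^0(\rho)$ give
$$
(K_{12}+K_{21})(r)\,S^0(\rho)=2\cos2k(1-r)\,s(k\rho)+O\big(1/(1+kr)\big).
$$
The error contributes at most a constant times
\begin{equation}\label{log}
\int_0^1\frac{|\alpha'(r)|\sqrt r}{1+kr}\,dr=O\big(k^{-1}\sqrt{\log k}\big).
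\end{equation}
Next, $s(x)=(-1)^l\sin2x+s^\flat(x)$. We write the double integral containing $s^\flat$ as an integral over the square minus one over $\rho>r$. The latter is again bounded by \eqref{log}. The former is the product of a function bounded in $L^2(\RR)$ and a function of size $O(k^{-1/2})$. Both are negligible, and what remains is $-\frac14(-1)^l\cQ_s(\alpha')$.

\emph{The terms linear in $d_\pm$.} Put $g=\cH\alpha'$, $h_1=u^2/x$, $h_2=uy/x$ and $W_i=xh_i'$. The functions $h_i,W_i$ lie in $\cW$ and have zero mean. Expansion of \eqref{d} yields
$$
x_\pm d_\pm=\mp\frac{Lg}k+\frac{Lg_1}{k^2}+O\Big(\frac{\cH|\alpha'|}{k^3}\Big),\qquad g_1=\frac14\Big(\alpha+\frac\theta r\Big)g-\frac12\cH(\alpha\alpha').
$$
We have $\alpha-\alpha(0)=O(\sqrt r)$ and $\cH|\alpha'|=O(1/\sqrt r)$. Hence the functions
\begin{equation}\label{cpt}
g_1,\qquad\Big(\frac\theta r-\alpha(0)\Big)g,\qquad\Big(\frac{\sin\theta}r-\alpha(0)\Big)g
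\end{equation}
are bounded in $L^\infty$ and in $H^1(r_0,1)$ for each $r_0>0$. So they stay in a compact subset of $L^2$. Integration of $h_i'=W_i/x$ from $x_-$ to $x_+=x_-+\theta$ gives
$$
k\,[h_i(x_+)-h_i(x_-)]=\frac{\sin\theta}rW_i^\osc(kr)+\frac\theta rW_i^\flat(kr)+O(1/k).
$$
Thus $\delta_++\delta_-$ and $\varepsilon_++\varepsilon_-$ are $O(k^{-2})$. By \eqref{Wop} and \eqref{cpt}, up to negligible terms,
$$
k^2(\delta_++\delta_-)=-L\alpha(0)\int_0^1gW_1(kr)\,dr,\qquad k^2(\varepsilon_++\varepsilon_-)=L\alpha(0)\int_0^1gW_2(kr)\,dr .
$$
Also $k\delta_+=-L\int_0^1gh_1(kr)\,dr+O(1/k)$. By \eqref{Psi}, the resulting change of $E$ is
$$
(\varepsilon_++\varepsilon_-)\sin\xi-(\delta_++\delta_-)\cos\xi+\frac{2\beta}k\delta_+\sin\Theta+O(k^{-3}).
$$

Collecting the three contributions, we find
\begin{equation}\label{R1}
R=\frac{\alpha(1)}4T\alpha'-\frac{(-1)^l}4\cQ_s(\alpha')+\alpha(0)\,C\cH\alpha'+\beta\sin\Theta\;C_0\cH\alpha'+N,
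\end{equation}
where $N$ is negligible and
$$
Cf=L\int_0^1f\,[\cos\xi\;W_1(kr)+\sin\xi\;W_2(kr)]\,dr,\qquad C_0f=-2L\int_0^1fh_1(kr)\,dr .
$$

\runin{\ref{s3}.2 The condition (id)}
Here the analogous structure appears two orders later, so we need smoother profiles. We use the Banach algebras
$$
\cA=\{\gamma\in H^2(0,1):\gamma'(0)=0\},\qquad\cX=\{\alpha=c+r^2\gamma:\ c\in\CC,\ \gamma\in\cA\}.
$$
For $\alpha\in\cX$ put
$$
G=\frac{\alpha-\theta/r}{r^2}=\gamma-\int_0^1\tau^2\gamma(\tau r)\,d\tau .
$$
The last integral operator has norm at most $2/5$ on $\cA$, so $(\alpha(0),G)$ are linear coordinates on $\cX$. Moreover
\begin{equation}\label{app}
\alpha''=r^2G''+5rG'+3G .
\end{equation}

We expand $E=2k^{2l+2}\Delta(-k^2)=2m_{11}(1)$ for both signs of $k$ at once. A \emph{polynomial term} is a polynomial in $1/k$ and $e^{\pm2ik}$ whose coefficients are holomorphic and weakly sequentially continuous functionals on $\cX$. The coefficients met below have these properties. They are built from end point values of functions $F\in\cA$ and of $F'$, from integrals $\int F'/r$, and from integrals of products of $H^1$ functions. The sign $\doteq$ means equality up to polynomial terms and $k^{-4}$ times negligible terms. In particular $m^0_{11}(1)\doteq0$.

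\emph{The terms without $\omega'$.} By \eqref{d}, $d_\pm=k^{-2}F_\pm$, where $F_\pm=\mp LG+\dots$ is a convergent power series in $1/k$ with coefficients in $\cA$. Terms of third or higher order in $d_\pm$ are thus $O(k^{-6})$. Those of second order are $k^{-4}$ times double integrals. Their kernels are bounded and differ from their trigonometric limits by $O(1/(1+|k|\min(r,\rho)))$, and each oscillating part integrates to $O(1/k)$. So these terms are $\doteq0$.

It remains to expand \eqref{de}. Let $W=uf$ with $f=u$ or $f=y$, so that $W^\osc$ is $-\frac12\cos(2x-l\pi)$ or $-\frac12\sin(2x-l\pi)$. The identity
$$
2uf=\big(x[u'f'+(1-L/x^2)uf]-uf'\big)'
$$
shows that $W-\langle W\rangle$ has a primitive $\widetilde W=-\frac14(W^\osc)'+W_*/x$ with $\widetilde W,W_*\in\cW$. Dropping the subscripts $\pm$ and integrating by parts twice, we get
\begin{align}
\int_0^1FW(x)\,dr={}&\langle W\rangle\int_0^1F+\Big[\frac Fb\widetilde W(x)+\frac{(F/b)'}{4b}W^\osc(x)\Big]_0^1\nonumber\\
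&-\frac14\int_0^1\Big(\frac{(F/b)'}b\Big)'W^\osc(x)\,dr-\int_0^1\frac{(F/b)'}xW_*(x)\,dr .\label{ibp}
\end{align}
The first line gives polynomial terms. The two amplitudes in the second line are $\mp Lk^{-2}G''$ and $\mp Lk^{-2}G'/r$, up to $O(k^{-3})$ in $L^2$. In the last integral, $\langle W_*\rangle$ gives a polynomial term. In the rest of it we may replace $x$ by $kr$, since $(e^{\pm i\theta}-1)G'/r$ is bounded in $H^1$. Consequently
\begin{align*}
\delta_\pm&\doteq\mp\frac L{8k^4}\Big(\int_0^1G''\cos(\zeta\pm\theta)\,dr+\cL_1G\Big),\\
\varepsilon_\pm&\doteq\pm\frac L{8k^4}\Big(\int_0^1G''\sin(\zeta\pm\theta)\,dr+\cL_2G\Big),
\end{align*}
where the bounded linear maps $\cL_i:\cA\to L^2(\RR)$ depend neither on $\alpha$ nor on the sign.

To identify $\cL_1$, use \eqref{ibp} with $F=G$, $b=k$, $x=kr$ and compare with \eqref{aG} in the Appendix. Up to a negligible term, $\cL_1G=(-1)^l\cF_c(B-1)G''$, with $B$ defined in \eqref{aB}. The operator $\cL_2$ cancels between the two helicities. By \eqref{Psi} and \eqref{phases}, the contribution to $E$ is
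\begin{equation}\label{Ed}
\doteq-\frac L{4k^4}\Big(\int_0^1G''\big[\sin(\Theta-\theta)\cos\zeta+\sin\theta\cos2k(1-r)\big]dr+\sin\Theta\;\cL_1G\Big).
\end{equation}
We also note that $\delta_++\delta_-$ and $\varepsilon_\pm$ are $O(k^{-3})$. Hence the full effect of $d_\pm$ on $E$ is a constant times $k^{-2}$, plus $O(k^{-3})$.

\emph{The terms with $\omega'$.} We now include $d_\pm$ in the unperturbed system. This changes $S^0$ and $K$ by $O(k^{-2})$ in the weighted norm. Put $\vartheta=L/r+\frac14\int_0^r\alpha^2$, and note that $\alpha'/r$ and $\alpha'\vartheta$ are in $H^1$. For $r\ge1/|k|$, eq.~\eqref{Psi} gives
\begin{align*}
4k\omega'S^0&=\alpha'\sin\zeta+k^{-1}\alpha'\vartheta\cos\zeta+O(k^{-2}r^{-1}),\\
4k\omega'K_{11}&=\alpha'\sin2k(1-r)+k^{-1}\alpha'(\vartheta(1)-\vartheta)\cos2k(1-r)+O(k^{-2}r^{-1}).
\end{align*}
The explicit parts have integrals $O(1/k)$ over every interval, and the errors have $L^1$ norm $O(k^{-2}\log|k|)$. On $[0,1/|k|]$, both $\alpha'$ and the explicit parts have $L^1$ norm $O(k^{-2})$.

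This has two consequences. First, the first-order term of $Z$ is $O(k^{-2}\mu^{2l+1})$, so the terms of order four and higher in $\omega'$ add up to $O(k^{-5})$. Second, since $K(r)S^0(\rho)=O(1)$, we may insert the explicit parts into \eqref{m2} on the whole triangle, with an error $O(k^{-5}\log|k|)$.

For $f,\tilde f\in H^1$ and any choice of signs, integration by parts in $\rho$ and then in $r$ gives
$$
\iint_{\rho<r}f(r)\tilde f(\rho)e^{\pm2ik(1-r)}e^{\pm2ik\rho}\,d\rho\,dr={\rm const}\cdot\frac{e^{\pm2ik}}k\int_0^1f\tilde f+O(k^{-2}).
$$
So the terms containing $\vartheta$ contribute $O(k^{-4})$ to $E$ and are $\doteq0$. For the main term, with $f=\alpha'$, $f(0)=0$ and $q=2k$, the same integrations give exactly
\begin{multline*}
\iint_{\rho<r}f(r)f(\rho)\sin q(1-r)\sin q\rho\,d\rho\,dr\\
=-\frac{\sin q}{2q}\int_0^1f^2-\frac{f(1)^2\cos q}{2q^2}+\frac{f(1)\cF_cf'-\cQ_c(f')}{q^2}.
\end{multline*}
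The contribution of $\omega'$ to $E$ is therefore $O(k^{-3})$, and it is
\begin{equation}\label{Eo}
\doteq-\frac{(-1)^l}{16k^4}\big(\alpha'(1)\cF_c\alpha''-\cQ_c(\alpha'')\big).
\end{equation}

We have shown that $k^4E$ is a polynomial in $k$ and $e^{\pm2ik}$ plus a function in $L^2(\RR)$. It is even, and its Fourier transform is supported in $[-2,2]$ by the Paley--Wiener--Schwartz theorem. Hence the polynomial is even and contains only the frequencies $0,\pm2$. Its terms of degree $4$ and $3$, and its oscillating term of degree $2$, come from $m^0$ alone. By \eqref{Psi} and \eqref{phases},
\begin{align}
k^4E={}&k^4(\cos\Theta-\cos\xi)+\Lambda k^3\sin\xi+k^2\big[\tfrac12(\Lambda^2-L)\cos\xi+c_1\big]\nonumber\\
&+c_2k\sin\xi+c_3\cos\xi+c_4+R(k).\label{E2}
\end{align}
The functionals $c_i$ are holomorphic and weakly sequentially continuous. Up to a negligible remainder $N$, the function $R$ is $k^4$ times the sum of \eqref{Ed} and \eqref{Eo}.

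\section{Spectral maps and sign flips}\label{s4}

In both \eqref{E1} and \eqref{E2}, $R$ is entire, of exponential type at most $2$, and square integrable. By the Paley--Wiener theorem there is a unique $\hat R\in L^2$ with
$$
\cF_s\hat R=4(-1)^lR\quad\text{in \eqref{E1}},\qquad\cF_c\hat R=-16(-1)^lR\quad\text{in \eqref{E2}}.
$$
It is obtained by applying the left inverse $\frac4\pi\cF^*$ of $\cF:L^2\to L^2(0,\infty)$. The map $\alpha\mapsto\hat R$ is bounded on bounded sets. It is holomorphic because each value $R(k)$ is, and it is real for real $\alpha$.

We call a map \emph{completely continuous} if it takes weakly convergent sequences to norm convergent ones. If such a map is holomorphic, Cauchy's formula shows that its derivatives are compact. The remainders $N$ are completely continuous. Indeed, they are defined for all $k$ by the formulas above, each value $N(k)$ is weakly sequentially continuous in $\alpha$, these values are bounded on compact $k$-intervals, and the tails are uniformly small.

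We shall construct a holomorphic \emph{spectral map} $\Phi$ and an open set $\cU$ of real profiles. On a complex ball around each $\alpha_0\in\cU$ we then construct holomorphic maps $\sigma_n$ which preserve reality and satisfy:
\begin{itemize}
\item[(F1)] $\Phi\circ\sigma_n\to\Phi$ uniformly on the ball.
\item[(F2)] If $\alpha_n$ stays in a compact subset of the ball, then $\sigma_n\alpha_n-\alpha_n$ tends weakly to zero, while $\liminf\|\sigma_n\alpha_n-\alpha_n\|>0$.
\end{itemize}

\runin{\ref{s4}.1 The conditions (vac), (pc) and (pv)}
Let $\Pi$ be the orthogonal projection of $L^2$ onto the complement of $r,r^3,\dots,r^{2l+1}$. We define
$$
\Phi:H^1\to\CC^2\times\Pi L^2,\qquad\Phi(\alpha)=(\Lambda,\alpha(1),\Pi\hat R),
$$
and let $\cU$ be the set of real profiles with $\alpha(1)\ne0$.

Suppose that two profiles have the same $\Phi$ and the same $\beta\cos\Theta$. By \eqref{E1}, the difference of their functions $R$ is that of their functions $k^2E$, which is $O(k^{2l+3})$ at $k=0$. So the difference of their functions $\hat R$ lies in $\Pi L^2$, and hence vanishes. Thus
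\begin{equation}\label{det}
\Phi\ \text{ and }\ \beta\cos\Theta\ \text{ determine }\ \Delta .
\end{equation}

By the Appendix, $T=(-1)^l\cF_sA$, where $A$ is Fredholm of index $-l$. Eqs.~\eqref{diag} and \eqref{R1} become
\begin{equation}\label{Rh1}
\hat R=\alpha(1)A\alpha'-\frac{\alpha'\odot\alpha'}{\sqrt8}+\alpha(0)\hat C\cH\alpha'+\beta\sin\Theta\;\hat C_0\cH\alpha'+\hat N(\alpha),
\end{equation}
with $\hat C,\hat C_0$ bounded on $L^2$ and $\hat N$ completely continuous. We write $\equiv$ for equality modulo compact operators. If $\beta\sin\Theta=0$, then
$$
D\hat R\equiv\big(\alpha(1)A+\alpha(0)\hat C\cH\big)\partial_r .
$$

The second term does not affect the index. To see this, let $f$ be supported in $[0,\frac13]$. Then $\int_0^1fW_i(kr)\,dr$ has exponential type at most $\frac23$. So the odd function $Cf$ contains only frequencies of modulus at least $\frac43$, and $\hat Cf$ is supported in $[\frac23,1]$. Choose Lipschitz functions $\varphi_0,\varphi_1$ with $\varphi_0\varphi_1=0$, where $\varphi_0$ is supported in $[0,\frac13]$ and equals $1$ near $0$, and $\varphi_1=1$ on $[\frac23,1]$. Since $\cH\equiv\varphi_0\cH\varphi_0$, we get $\hat C\cH\equiv\varphi_1\hat C\cH\varphi_0$.

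By \eqref{aloc}, a parametrix $A^\sharp$ of $A$ commutes with $\varphi_1$ modulo compact operators. Hence $(A^\sharp\hat C\cH)^2\equiv0$. It follows that $A+c\,\hat C\cH$ is Fredholm for every $c$, with index $-l$ by homotopy. Now $\partial_r:H^1\to L^2$ has index $1$, $\Pi:L^2\to\Pi L^2$ has index $l+1$, and $\Phi$ has two scalar components. Therefore
\begin{equation}\label{ind1}
\operatorname{ind}D\Phi(\alpha)=1-l+(l+1)-2=0\qquad\text{if }\alpha\in\cU\text{ and }\beta\sin\Theta=0 .
\end{equation}

Let $\sigma_n$ reverse the sign of the $n$th coefficient of $\alpha$ in the basis $\cos\nu_jr$. Integration by parts shows that $\sigma_n$ preserves $\alpha(1)$ and changes only one coefficient of $f=\alpha'$, namely
$$
f_n\ \longmapsto\ \sqrt8\,\alpha(1)-f_n .
$$
This gives (F2) on any ball on which $\alpha(1)$ is bounded away from zero. The decisive point is that
$$
\alpha(1)f-\frac{f\odot f}{\sqrt8}=\frac1{\sqrt8}\sum_jf_j\big(\sqrt8\,\alpha(1)-f_j\big)e_j
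$$
is \emph{exactly} invariant under $\sigma_n$.

All other parts of $\Phi$ change by $o(1)$, uniformly on bounded sets. For the completely continuous parts this holds because $\sigma_n\alpha_n-\alpha_n$ tends weakly to zero for every bounded sequence $\alpha_n$. For the remaining parts of \eqref{Rh1} we need $(A-1)e_n\to0$ and $\cH e_n\to0$. These limits follow because $A-1$ and $\cH$ are compact on functions supported in $[r_0,1]$, while $\int_0^{r_0}e_n^2\le2r_0$. This proves (F1).

\runin{\ref{s4}.2 The condition (id)}
Now let $\Pi$ project onto the complement of $1,r^2,\dots,r^{2l+4}$, and define
$$
\Phi:\cX\to\CC^6\times\Pi L^2,\qquad\Phi(\alpha)=(\Theta,\Lambda,c_1,c_2,c_3,c_4,\Pi\hat R).
$$
Since $k^4E=O(k^{2l+6})$ at $k=0$, the argument for \eqref{det} shows that $\Phi$ determines $\Delta$. Put $\Gamma=\alpha'(1)$ and
$$
(M_\alpha f)(r)=a(r)f(r)+4L(-1)^l(f\sin\theta)(1-r),\qquad a=\Gamma r^2+4L\sin(\Theta-\theta).
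$$
The operator $M_\alpha$ depends continuously on $\alpha\in C^1$, and hence completely continuously on $\alpha\in\cX$. By \eqref{aloc}, $M_\alpha(B-1)\equiv4L\sin\Theta\,(B-1)$. Together with \eqref{diag}, \eqref{app}, \eqref{Ed} and \eqref{Eo}, this gives
\begin{equation}\label{Rh2}
\hat R=M_\alpha BG''-\frac{\alpha''\odot\alpha''}{\sqrt8}+\hat N(\alpha)
\end{equation}
with $\hat N$ completely continuous. The map $\alpha\mapsto G''$ has index $2$, and $B$ has index $1-l$. Therefore
\begin{equation}\label{ind2}
\operatorname{ind}D\Phi(\alpha)=2+(1-l)+(l+3)-6=0\qquad\text{if $M_\alpha$ is invertible.}
\end{equation}

Let $\epsilon>0$ be a small absolute constant, fixed below. We define $\cU$ as the set of real $\alpha\in\cX$ for which $\Gamma\ne0$, $M_\alpha$ is invertible, and $\cK=\Gamma r^2M_\alpha^{-1}$ and its transpose satisfy
\begin{equation}\label{U}
\|\cK\|<3,\qquad\sup_n\big(\|\cK e_n-e_n\|+\|\cK^Te_n-e_n\|\big)<\epsilon .
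\end{equation}
These conditions are open in the $C^1$ topology.

\emph{Every real polynomial in $r^2$ is a $C^{1/4}$ limit of elements of $\cU$.} To prove this, we may assume that the polynomial $\alpha$ has $\sin\Theta\neq0$. Keep its $\theta$ fixed, and treat $\Gamma$ as a large parameter with the sign of $\sin\Theta$. Then $|a|\ge c+|\Gamma|r^2/2$ with $c>0$ independent of $\Gamma$. Hence $\sup|\sin\theta/a|=O(|\Gamma|^{-1/2})$ and
$$
\cK=\Gamma r^2/a+O(|\Gamma|^{-1/2}).
$$
The multiplier $\Gamma r^2/a$ is bounded by $2$ and tends to $1$ for $r>0$. Since $|e_n|\le\sqrt2$, the conditions \eqref{U} hold for large $|\Gamma|$. Finally, this slope is realized by adding $(\Gamma-\alpha'(1))r^j/j$ to $\alpha$, and the added term tends to zero in $C^{1/4}$ as $j\to\infty$.

Because $M_\alpha$ is not diagonal in the basis $e_j$, the flip needs a correction. Take a closed complex ball around $\alpha_0\in\cU$ on which \eqref{U} persists, $\Gamma^{-1}$ and $M_\alpha^{-1}$ are bounded, and $\psi=(\alpha''-\alpha_0'')/(\sqrt2\,\Gamma)$ has norm less than $\epsilon$. Consider the equation
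\begin{equation}\label{eta}
\eta-\cK\eta\odot(\cK\eta+\psi)=0,\qquad\eta\in L^2 .
\end{equation}
By \eqref{U}, its left side is $O(\epsilon)$ at $\eta=e_n$. Its derivative in $\eta$ differs from the reflection $f\mapsto f-2f_ne_n$ by $O(\epsilon+\|\eta-e_n\|)$. The constants are absolute. For small $\epsilon$ the contraction principle gives a solution $\eta_n(\alpha)=e_n+O(\epsilon)$, which is holomorphic in $\alpha$ and real for real $\alpha$.

For any sequence $\alpha_n$ in the ball, $\eta_n(\alpha_n)$ tends weakly to zero. Indeed, along a subsequence $\cK$ converges in norm, while $\psi$ and $\eta_n$ converge weakly. Passing to the limit in each coefficient shows that the limit $\eta$ solves \eqref{eta}. It has norm $O(\epsilon)$, so \eqref{eta} gives $\|\eta\|\le O(\epsilon)\|\eta\|$. For small $\epsilon$ this forces $\eta=0$.

Let $B^\sharp$ be a real parametrix of $B$. We define $\sigma_n\alpha$ by keeping $\alpha(0)$ and $G(0)$ fixed and replacing
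$$
G''\ \longmapsto\ G''+\sqrt8\,\Gamma^2B^\sharp M_\alpha^{-1}\eta_n(\alpha).
$$
The increment tends weakly to zero. So all completely continuous quantities, including $M_\alpha$, change by $o(1)$ uniformly on the ball. By \eqref{aloc} we have $r^2B^\sharp\equiv r^2$, and \eqref{app} shows that $\alpha''$ changes by $\sqrt8\,\Gamma\cK\eta_n+o(1)$. This gives (F2). By \eqref{Rh2} and \eqref{eta}, the change of $\hat R$ is
$$
\sqrt8\,\Gamma^2\Big[\eta_n-\cK\eta_n\odot\Big(\cK\eta_n+\frac{\alpha''}{\sqrt2\,\Gamma}\Big)\Big]+o(1)=-2\Gamma\,\cK\eta_n\odot\alpha_0''+o(1).
$$
This tends to zero because $f\mapsto f\odot\alpha_0''$ is compact, and (F1) follows.

\section{Existence theorem}\label{s5}

By Cauchy's estimates, (F1) implies $\Phi\circ\sigma_n\to\Phi$ in $C^1$ on a smaller ball. From now on all spaces are real.

We do not know a priori that $D\Phi$ is injective anywhere. Two standard facts make this unnecessary. First, the kernel dimension of a continuous family of Fredholm operators is upper semicontinuous, and so it is locally constant on an open dense set. Second, if the derivative of a smooth Fredholm map has kernel of constant dimension $j$ near a point, then the level set through this point is locally a $j$-dimensional manifold. This is the rank theorem applied to the Lyapunov--Schmidt reduction.

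\runin{\ref{s5}.1 The conditions (pc), (pv) and (id)}
In these cases $\Phi$ determines $\Delta$, and $D\Phi$ has index zero on $\cU$ by \eqref{ind1} and \eqref{ind2}. Let $\cO$ be the open dense subset of $\cU$ on which $\dim\ker D\Phi$ is locally constant. We claim that each $\alpha_0\in\cO$ is a $C^{1/4}$ limit of other points of $\cO$ with the same $\Phi$.

If the kernel at $\alpha_0$ is non-trivial, this follows from the rank theorem. Otherwise $D\Phi(\alpha_0)$ is invertible. The inverse function theorem and the $C^1$ convergence then give profiles $\alpha_n\to\alpha_0$ such that, for large $n$,
\begin{equation}\label{partner}
\Phi(\sigma_n\alpha_n)=\Phi(\alpha_0)
\end{equation}
and $D(\Phi\circ\sigma_n)(\alpha_n)$ is invertible. By (F2), $\sigma_n\alpha_n$ differs from $\alpha_0$ but converges weakly to it. The convergence is therefore strong in $C^{1/4}$, and for (id) also in $C^1$. So $\sigma_n\alpha_n\in\cU$ for large $n$. By the chain rule $D\Phi(\sigma_n\alpha_n)$ is onto. It is therefore invertible, and $\sigma_n\alpha_n\in\cO$. The claim is proved.

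It follows that the $C^{1/4}$ closure of $\cO\cap\Phi^{-1}(\Phi(\alpha_0))$ is a complete metric space without isolated points. Each of its non-empty open subsets has the cardinality of the continuum. By section \ref{s2}.1, all its elements have the same $\Delta$.

\runin{\ref{s5}.2 The condition (vac)}
By \eqref{det} we now have to match $\cos\Theta$ as well as $\Phi$. We do this by placing the two values of $\Theta$ symmetrically about a multiple of $\pi$.

Fix $j\in\ZZ$, and let $H_*$ be the space of $H^1$ functions with zero mean. By \eqref{ind1}, the restriction of $\Phi$ to $\cU\cap\{\Theta=\pi j\}$ is Fredholm of index $-1$. Let $\alpha_0$ lie in the dense subset on which the kernel dimension of this restriction is locally constant. If the dimension is positive, the rank theorem gives a manifold of isospectral profiles through $\alpha_0$.

Otherwise $D\Phi(\alpha_0)$ is injective on $H_*$, and its image is complemented by a single vector $\mathbf e$. We add to $\sigma_n\alpha$ the constant $\Theta(\alpha)-\Theta(\sigma_n\alpha)$, which tends uniformly to zero. The modified maps $\sigma_n$ preserve $\Theta$ and still satisfy (F1) and (F2). For $h$ in a small interval $[-h_0,h_0]$ and large $n$, we solve
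$$
\Phi(\alpha(h))=\Phi(\alpha_0)+\tau(h)\,\mathbf e,\qquad\Phi(\sigma_n\alpha_n(h))=\Phi(\alpha_0)+\tau_n(h)\,\mathbf e
$$
for $\alpha(h),\alpha_n(h)\in\alpha_0+h+H_*$ and $\tau(h),\tau_n(h)\in\RR$. The implicit function theorem gives continuous solutions with $\alpha(0)=\alpha_0$ and $(\alpha_n,\tau_n)\to(\alpha,\tau)$ uniformly in $h$.

If $\tau(h_0)=\tau(-h_0)$, then $\alpha(h_0)$ and $\alpha(-h_0)$ are different profiles with the same $\Phi$ and $\cos\Theta$. If not, then for large $n$ the function $\tau(h)-\tau_n(-h)$ has opposite signs at $\pm h_0$. It therefore vanishes at some $h_n$. The profiles
$$
\alpha(h_n)\qquad\text{and}\qquad\sigma_n\alpha_n(-h_n)
$$
have the same $\Phi$, and their values of $\Theta$ are $\pi j\pm h_n$. By \eqref{det} they are isospectral. They are different for large $n$. Otherwise a subsequence of $\sigma_n\alpha_n(-h_n)-\alpha_n(-h_n)$ would converge in norm, which contradicts (F2).

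In all cases both profiles can be taken as close to $\alpha_0$ in $C^{1/4}$ as we wish. Since $\alpha_0\ne0$, they are then not negatives of each other.

\runin{\ref{s5}.3 Growing fields}
For a constant profile $\alpha=c$ we have $d_\pm=\omega'=0$, so $(m,Z)=(m^0,0)$. By analytic continuation, \eqref{back} holds for all $\lambda=c^2/4-\kappa^2$, with $x_\pm(1)=\kappa\pm c/2$. For (id) this gives the eigenvalue $x_0(c-x_0)$, where $x_0$ is the first positive zero of $u$. For the other conditions, \eqref{Psi} gives
$$
2k^{2l}\kappa\Delta\to(-1)^l\sin2\kappa\qquad(c\to\infty,\ \kappa\text{ bounded}),
$$
so there is an eigenvalue with $\kappa$ near $\pi/2$. In each case a large constant profile has a positive eigenvalue. By Hurwitz's theorem, every profile close to it in $C^{1/4}$ has an eigenvalue with positive real part. Taking $c=\pi j$ with $j$ large and combining sections \ref{s4}.2, \ref{s5}.1 and \ref{s5}.2, we arrive at the

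\medskip\noindent{\bf Existence theorem:}\\
{\it Fix $l\ge1$. All profiles are real, and neighborhoods are taken in $C^{1/4}[0,1]$.
\begin{itemize}
\item[1.] For {\rm(pc)} and {\rm(pv)} there is an open dense set $\cO\subset H^1$ with the following property. Every neighborhood of every $\alpha\in\cO$ contains a continuum of profiles isospectral to $\alpha$, and infinitely many of them belong to $\cO$.
\item[2.] For {\rm(id)} there is an open set $\cO\subset\cX\subset H^2(0,1)$ with the same property which is dense in $C[0,1]$.
\item[3.] For {\rm(vac)}, every neighborhood of every $\alpha\in H^1$ with $\int_0^1\alpha\in\pi\ZZ$ contains isospectral profiles $\alpha_1,\alpha_2\in H^1$ with $\alpha_1\ne\pm\alpha_2$.
\end{itemize}
In particular, for each of the four boundary conditions there are different, strictly positive, isospectral profiles whose common spectrum contains an eigenvalue with positive real part.}

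\section{Concluding remarks}\label{s6}

The complete spectrum of one multipole, for instance of the dipole, does not determine the profile of a spherical $\alpha^2$-dynamo. Neither positivity nor an arbitrarily accurate uniform approximation of the profile restores uniqueness. For (pc) and (pv) the partners have a simple description whenever $D\Phi(\alpha_0)$ is invertible. By \eqref{partner}, one reverses the $n$th coefficient of $\alpha_0$ in the basis $\cos(j-\frac12)\pi r$ and adds a correction which tends to zero in $H^1$. There is no conflict with the no-go theorem of \cite{GS}, which concerns one particular method of construction.

Several questions are not settled here. The sets $\cO$ contain polynomials, but for their partners we have proved only the regularity stated in the theorem, which is less than the $C^4$ assumed in \cite{GS}. For (vac) we obtain pairs, and we do not know how large an isospectral class can be. We have not decided whether the continuous families allowed by the rank theorem actually occur. Finally, the partners depend on $l$, and no claim is made about isospectrality for several mode numbers at once.

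\appendix
\section{Products of Riccati--Bessel functions}
\renewcommand{\theequation}{\thesection\arabic{equation}}
\setcounter{equation}{0}

The operators below go back to \cite{GR,RS,Se}. We include proofs of the properties that we use. For integers $j\ge1$ and $0\le i\le4j-1$, define
$$
A_{j,i}f=f-4jr^i\int_r^1\rho^{-i-1}f\,d\rho,\qquad A_{j,i}^Tf=f-4j\int_0^1\tau^if(\tau r)\,d\tau .
$$
They are bounded on $L^2$ by Hardy's inequality, and the second formula shows that they commute. With $F=\int_0^r\rho^if$, the equation $A_{j,i}^Tf=g$ becomes $F'-4jF/r=r^ig$. Hence $A_{j,i}^T$ has the right inverse $A_{j,4j-i-1}$, and its kernel is spanned by $r^{4j-i-1}$. So $A_{j,i}$ has index $-1$.

Let $u_j$ be the regular Riccati--Bessel function of order $j$. The recurrences $u_j'=u_{j-1}-ju_j/x$ and $u_{j-1}'=ju_{j-1}/x-u_j$ give
$$
\big(x^{2j}(u_j^2+u_{j-1}^2)\big)'=4jx^{2j-1}u_{j-1}^2 .
$$
Consequently
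$$
u_j^2-\tfrac12=-A_{j,2j-1}^T\big(u_{j-1}^2-\tfrac12\big),\qquad(u_j^2)'=-A_{j,2j}^T(u_{j-1}^2)' .
$$
Since $u_0=\sin x$, the second identity yields $T=(-1)^l\cF_sA$, where $A=\prod_{j=1}^lA_{j,2j}$ has index $-l$. The first yields
$$
\int_0^1G\,\big(u^2(kr)-\tfrac12\big)dr=-\tfrac12(-1)^l\cF_c\widetilde G,\qquad\widetilde G=A_{l,2l-1}\cdots A_{2,3}A_{1,1}G .
$$

For $G\in\cA$, direct differentiation gives $(A_{1,1}G)''=G''+4G'/r=(1+4\mathcal P)G''$, where $\mathcal Pf=r^{-1}\int_0^rf$. The operator $\mathcal P+\mathcal P^T$ has the positive semidefinite kernel $1/\max(r,\rho)$, so $1+4\mathcal P$ is invertible. For $j\ge2$ and $f\in H^2$, the substitution $\rho=r\tau$ gives
$$
(A_{j,2j-1}f)''=A_{j,2j-3}f''+4j\big[(2j-2)f(1)+f'(1)\big]r^{2j-3}.
$$
Thus $\widetilde G''$ differs from $BG''$ by a finite-rank operator applied to $G$, where
\begin{equation}\label{aB}
B=A_{l,2l-3}\cdots A_{2,1}(1+4\mathcal P),\qquad\operatorname{ind}B=1-l .
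\end{equation}
For $l=1$ only the last factor is present. Two integrations by parts in $\cF_c\widetilde G$ now give
\begin{equation}\label{aG}
k^{-2}\int_0^1Gu^2(kr)\,dr\doteq\frac{(-1)^l}{8k^4}\cF_cBG'' .
\end{equation}

Finally, each factor $Y$ of $A$ or $B$ differs from the identity by an integral operator with kernel $O(1/\max(r,\rho))$. For a Lipschitz function $\varphi$ we therefore have
\begin{equation}\label{aloc}
\varphi Y\equiv Y\varphi,\qquad\varphi(Y-1)\equiv(Y-1)\varphi\equiv0\quad\text{if }\varphi(0)=0,
\end{equation}
because the kernels in question are bounded. These relations pass to products, so they hold for $Y=A$ and $Y=B$.

\end{document}
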